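# Quasi-heredity of generalized q-Schur algebras by comparing coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Parshall and Scott proved that their generalized $q$-Schur algebras are split quasi-hereditary at good primes. The known proofs use either rational Cherednik algebras or Lusztig's asymptotic ring. We give a short proof using neither. The coefficients of the matrices by which the Hecke algebra acts on its cell modules generate a product of matrix rings, and the theorem follows by linear algebra. The proof allows unequal parameters and does not invert $t^2+1$. We also give short proofs of the accompanying triangularity and local–global theorems.

## 1. Results

We take the main theorem of [DPS18] to be Theorem 5.2, on quasi-heredity. We also prove its other principal results, Theorems 5.4 and 2.6. No result of [DPS18] is used.

### 1.1 Definitions

Let $A$ be a finite projective algebra over a commutative Noetherian ring $k$. For a $k$-module $V$ and a prime $\mathfrak p$, write $V(\mathfrak p)=V_{\mathfrak p}/\mathfrak pV_{\mathfrak p}$. An ideal $J\subseteq A$ is a *heredity ideal* if:

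- $A/J$ is $k$-projective;
- $J$ is a projective left $A$-module;
- $J^2=J$;
- every fibre $E(\mathfrak p)$ of $E=\operatorname{End}_A(J)$ is semisimple.

It has *separable*, *semisplit* or *split* type if $E$ is, respectively, separable, a product of Azumaya $k$-algebras, or a product of endomorphism rings of finite projective $k$-modules. The algebra is *split quasi-hereditary* if it has a chain of ideals from $0$ to $A$ whose successive quotients are heredity ideals of split type in the corresponding quotient algebras.

Let $(W,S)$ be the Weyl group, and $(c_s)_{s\in S}$ the index parameters, of a family of finite groups of Lie type. As in [DPS18], the Ree and Suzuki groups are excluded. Put
$$R=\mathbb Z[1/p : p\text{ bad for }W],\qquad Z=R[t,t^{-1}],\qquad K=\mathbb Q(t).$$
Let $H$ be the Hecke algebra over $Z$. Its standard basis $T_w$ is normalized by $(T_s-t^{c_s})(T_s+t^{-c_s})=0$, and $C_w$ is its Kazhdan–Lusztig basis (written $c_w$ in [L03]). Let $\Lambda$ index the simple $H_K$-modules.

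A left cell $\omega$ gives a left module $S(\omega)$ and a dual right module $S_\omega=\operatorname{Hom}_Z(S(\omega),Z)$. A two-sided cell $\mathbf c$ gives a bimodule $M_{\mathbf c}$. Each $\lambda\in\Lambda$ occurs in exactly one $(M_{\mathbf c})_K$.

Fix any *height function* on two-sided cells, that is, an integer-valued function such that $\mathbf c<_{LR}\mathbf c'$ implies $\operatorname{ht}\mathbf c>\operatorname{ht}\mathbf c'$. After a shift, its values lie in $\{1,\dots,N\}$. Left cells, and elements of $W$ and $\Lambda$, inherit the height of their two-sided cell.

### 1.2 The theorems

Consider a right $H$-module $X$ with a filtration $0=X_0\subseteq\dots\subseteq X_N=X$ such that, for all $j$:

- **(X1)** $X_j/X_{j-1}$ is a finite direct sum of modules $S_\omega$ of height $j$;
- **(X2)** every $S_\omega$ of height $j$ is a direct summand of $X_j$;
- **(X3)** every homomorphism $X_{j-1}\to X$ extends to $X_j$.

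**Theorem A.** *The algebra $A=\operatorname{End}_H(X)$ is split quasi-hereditary over $Z$, with defining chain*
$$0=I_N\subseteq\dots\subseteq I_0=A,\qquad I_j=\{a\in A: aX_j=0\}.$$

This applies to $X=Z\otimes T^\dagger$, where $T^\dagger$ is the module over $\mathbb Z[t,t^{-1}]$ of [DPS17] and [DPS18, §4]. By definition, $T^\dagger$ is a direct sum of modules filtered as in (X1), and each $S_\omega$ is the lowest nonzero term of one summand. This gives (X1) and (X2). Also by definition, $\operatorname{Ext}^1(S_\omega,T^\dagger)=0$ for the exact structure consisting of the sequences that are split exact on each layer. So the pushout of
$$0\to T^\dagger_{j-1}\to T^\dagger_j\to T^\dagger_j/T^\dagger_{j-1}\to0$$
along any map $T^\dagger_{j-1}\to T^\dagger$ splits, which is (X3). All three properties survive localization.

Theorem 5.2 of [DPS18] follows by taking all $c_s=1$ and further inverting $t^2+1$. Theorem A also contains the stronger form anticipated in [DPS18, Remark 5.3].

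**Theorem B** ([DPS18, Theorem 5.4]). *There are $Z$-free forms $E(\lambda)$ of the simple $H_K$-modules with the following property. Let $Z\to F$ be a homomorphism to a field and $D$ a simple $H_F$-module. There is a unique $\lambda$ such that $D$ occurs in $E(\lambda)_F$ but in no $E(\mu)_F$ with $\mu\ne\lambda$ and $\operatorname{ht}\mu\le\operatorname{ht}\lambda$. Moreover, $D$ is a quotient of $E(\lambda)_F$, and $[E(\lambda)_F:D]=1$.*

**Theorem C** ([DPS18, Theorem 2.6]). *Let $A$ be a finite projective algebra over a commutative Noetherian ring $k$, and let $J=J^2$ be an ideal. Write $\bar J(\mathfrak p)$ for the image of $J(\mathfrak p)$ in $A(\mathfrak p)$.*

*(a) If $\bar J(\mathfrak p)$ is a heredity ideal, then $J(\mathfrak p)\cong\bar J(\mathfrak p)$. The ideal $J$ is heredity if and only if every $\bar J(\mathfrak p)$ is.*

*(b) $J$ is heredity of separable type if and only if $\bar J(\mathfrak m)$ is so for every maximal ideal $\mathfrak m$.*

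*(c) Let $k$ be a normal domain and $A/J$ be $k$-projective. Then $J$ is heredity of semisplit type if and only if $\bar J(\mathfrak p)$ is so for every $\mathfrak p$ of height at most $1$.*

*(d) If in addition $k$ is regular of dimension at most $2$, then (c) holds with "split" in place of "semisplit".*

### 1.3 Previous proofs

The proof of quasi-heredity in [DPS18] works one height-one prime at a time. At cyclotomic primes it uses [DPS15], and hence category $\mathcal O$ for rational Cherednik algebras [GGOR]. It transfers that result through two Morita equivalence theorems and then applies Theorem C.

The best later result I know is in [DPS22, Chapter 4]. It treats a variant $A^+$ of the algebra, inverts only the bad primes, and allows unequal parameters. It also treats ${}^2F_4$, which is outside the scope of [DPS18] and of this note. Its proof embeds $H$ in Lusztig's asymptotic ring, realizes left cell modules as modules for that ring, and proves that the ring becomes a maximal order. This is then applied to a stratification obtained from exact categories and stratifying systems.

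Triangularity with respect to the $a$-function is due to Geck; see [G07, GJ]. His proofs also use the asymptotic ring. Theorem B was deduced in [DPS18] from the then unproved strong form of Theorem A.

Theorem C corrects and extends [CPS, Theorem 3.3]. Related criteria at maximal ideals are [Ro, Theorem 4.15] and [Cr, Theorem 3.3.11].

### 1.4 What is new

The contribution is the proofs.

1. We show directly that cell modules are direct sums of irreducible lattices (Proposition 1). The statement can also be obtained from the asymptotic ring. Our proof needs no distinguished involutions, no construction of that ring or of Lusztig's homomorphism, and no theory of orders.
2. Theorems A and B each follow from Proposition 1 in a few paragraphs, independently of each other and of Theorem C. No stratifying systems or prime-by-prime arguments occur.
3. Theorem C is proved without completions, idempotent generators or Morita equivalences. Its height-one criterion comes from a single trace identity, (6) below.

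Several ideas are borrowed. The commuting actions on cell modules are Lusztig's [L81]. For equal parameters, our coefficient algebra is a quotient of Gyoja's $W$-graph algebra [Gy], whose relation to Lusztig's homomorphism is studied by Hahn [Ha, §4.3]. The use of leading coefficients of Schur elements follows Lusztig and Geck (see [G07]). The multiplicity-one argument in §5 is modelled on Graham and Lehrer [GL].

## 2. Three standard facts

**(F1)** The algebra $H_K$ is split semisimple [GP, 9.3.5].

**(F2)** Irreducible matrix representations $\rho^\lambda$ of $H_K$ satisfy the Schur relations [GP, §7.2]
$$\sum_{w\in W}\rho^\lambda(T_{w^{-1}})_{ji}\,\rho^\mu(T_w)=\delta_{\lambda\mu}\,\mathbf s_\lambda\, e_{ij},$$
where $e_{ij}$ is a matrix unit. The Schur element $\mathbf s_\lambda$ lies in $\mathbb Z[t,t^{-1}]$. Its lowest nonzero coefficient $f_\lambda$ is divisible only by bad primes [L03, Chapter 22; G07, §2.2]. Thus $f_\lambda\in R^\times$.

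Put $M=\bigoplus_{\mathbf c}M_{\mathbf c}$, with basis $(C_w)_{w\in W}$. Let $\ell(h)$ and $r(h)$ in $\operatorname{Mat}_W(Z)$ be the matrices of the left and right actions of $h\in H$ on $M$.

**(F3)** The matrices $\ell(h)$ and $r(h')$ still commute when $t$ is replaced, in $r(h')$ only, by an independent variable $u$.

This is Lusztig's identity P15 restricted to a two-sided cell. It is proved for our parameters in [L03, Chapters 15–16], and it is also an input to the proofs via the asymptotic ring.

For equal parameters, the case of [DPS18, Theorem 5.2], (F3) needs only the classical fact that $y\le_Lw$ and $y\sim_{LR}w$ imply $y\sim_Lw$. We recall the argument from [L81]. In $M$, the product $C_sC_w$ equals $(t+t^{-1})C_w$ if $sw<w$. Otherwise it is an integer combination of elements $C_y$ with $y\sim_Lw$, and these $y$ have the same right descents as $w$. The symmetric statements hold on the right. Now apply $\ell(C_s)(t)$ and $r(C_{s'})(u)$ to $C_w$ in both orders.

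- If $sw<w$, the first operator is the same scalar on $C_w$ and on every term of $C_wC_{s'}$, so the two results agree. The case $ws'<w$ is symmetric.
- Otherwise both results are independent of $t$ and $u$. They agree for $u=t$, so they agree.

Since the $C_s$ generate $H$, this proves (F3).

We record two consequences of (F1). The bimodule $M$ is the associated graded of a chain of two-sided ideals of $H$, and over $K$ these ideals have two-sided complements. Hence
$$M_K\cong H_K\quad\text{as bimodules.}\tag{1}$$
Also, for finite $Z$-free $H$-modules $U,V$,
$$\operatorname{Hom}_H(U,V)=0\quad\text{if $U_K$ and $V_K$ have no common constituent.}\tag{2}$$

## 3. Cell modules split

**Proposition 1.** *There are $Z$-free forms $E(\lambda)$ of the simple $H_K$-modules such that every left or two-sided cell module is, as a left $H$-module, a direct sum of modules $E(\lambda)$.*

*Proof.* Write $\ell(h)=\sum_n \ell_n(h)t^n$ with $\ell_n(h)\in\operatorname{Mat}_W(R)$. Let $L\subseteq\operatorname{Mat}_W(R)$ be the $R$-algebra generated by all the $\ell_n(h)$. Then
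$$\ell(H)\subseteq L[t,t^{-1}].$$

*Step 1: $L_{\mathbb Q}$ is split semisimple.* Comparing coefficients of $t^n$ in (F3) shows that $L$ commutes with $r(H)$. By (1), $\ell$ is injective and the centralizer of $r(H)$ in $\operatorname{Mat}_W(K)$ is $\ell(H_K)$. Therefore $\ell:H_K\to K\otimes_RL$ is an isomorphism.

By (F1), $K\otimes_RL$ is isomorphic to a product of matrix algebras over $K$. In terms of a basis of $L_{\mathbb Q}$ and the matrix units, such an isomorphism is a matrix of rational functions. Evaluate it at a rational number where neither it nor its inverse has a pole. This shows that $L_{\mathbb Q}$ is a product of matrix algebras over $\mathbb Q$.

*Step 2: $L$ is a product of matrix rings.* Since $L$ is finite over the principal ideal domain $R$, each simple $L_{\mathbb Q}$-module contains an $L$-stable free $R$-lattice. Choosing bases, we identify $L$ with a subring
$$L\subseteq L'=\prod_{\lambda\in\Lambda}\operatorname{Mat}_{d_\lambda}(R).$$
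The components $\rho^\lambda:H\to\operatorname{Mat}_{d_\lambda}(Z)$ of $\ell$ become, over $K$, the irreducible representations of $H_K$. Let $E(\lambda)=Z^{d_\lambda}$, with action $\rho^\lambda$.

For each matrix unit $e^\lambda_{ij}$ of $L'$, (F2) gives
$$\mathbf s_\lambda\, e^\lambda_{ij}=\ell\Big(\sum_w\rho^\lambda(T_{w^{-1}})_{ji}\,T_w\Big)\in L[t,t^{-1}].$$
Taking the lowest coefficient gives $f_\lambda e^\lambda_{ij}\in L$. Since $f_\lambda\in R^\times$, we conclude that $L=L'$.

*Step 3: cell modules.* Let $\Gamma$ be a left or two-sided cell. For a suitable ordering of $W$, all the $\ell(h)$ are block triangular, with a diagonal block indexed by $\Gamma$. That block is the action of $h$ on the cell module. The coefficients $\ell_n(h)$, and hence all elements of $L$, have the same triangular shape. So the diagonal block makes $V=R^\Gamma$ an $L$-module, and the cell module is $V[t,t^{-1}]$ with $H$ acting through $\ell$.

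By Step 2,
$$V\cong\bigoplus_\lambda R^{d_\lambda}\otimes_R e^\lambda_{11}V,$$
and each $e_{11}^\lambda V$ is $R$-free. Hence $V[t,t^{-1}]$ is a direct sum of modules $E(\lambda)$. ∎

A scalar in $K$ that preserves a nonzero free $Z$-lattice lies in $Z$. With (F1) and (2), this gives
$$\operatorname{End}_H(E(\lambda))=Z,\qquad \operatorname{Hom}_H(E(\lambda),E(\mu))=0\quad(\lambda\ne\mu).\tag{3}$$

## 4. Proof of Theorem A

Fix $j\ge1$ and put $G=X_j/X_{j-1}$. By (X1) and (2), every map $X_j\to X$ has image in $X_j$, and every map $X_j\to G$ kills $X_{j-1}$. In particular, $I_j$ is a two-sided ideal. By (X3), restriction to $X_j$ gives identifications
$$A/I_j=B:=\operatorname{End}_H(X_j),\qquad I_{j-1}/I_j=I:=\operatorname{Hom}_H(G,X_j).$$
We check that $I$ is a split heredity ideal of $B$.

*Projectivity over $Z$.* The module $B$ is the kernel of the map $\operatorname{End}_Z(X_j)\to\operatorname{End}_Z(X_j)^S$ that takes commutators with the $T_s$. Both terms are finite free, and $Z$ has global dimension $2$. So $B$ is $Z$-projective. The same argument applies to $B/I=\operatorname{End}_H(X_{j-1})$ and to $A$.

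*Idempotence.* By (X1) and (X2), $G$ is a direct summand of some $X_j^{\,n}$. Choose $\iota_i:G\to X_j$ and $p_i:X_j\to G$ with $\sum_i p_i\iota_i=1_G$. Let $\pi:X_j\to G$ be the quotient map. Every element of $I$ has the form $f\pi$ with $f:G\to X_j$, and
$$f\pi=\sum_i(fp_i)(\iota_i\pi).$$
Each factor kills $X_{j-1}$, so $I=I^2$.

*Projectivity over $B$.* The module $I=\operatorname{Hom}_H(G,X_j)$ is a direct summand of $\operatorname{Hom}_H(X_j^{\,n},X_j)=B^n$.

*Split type.* The contravariant functor $\operatorname{Hom}_H(-,X_j)$ to $B$-modules is fully faithful on $X_j$, and hence on direct summands of $X_j^{\,n}$. Therefore
$$\operatorname{End}_B(I)\cong\operatorname{End}_H(G)^{\rm op}\cong\operatorname{End}_H(G^*),\qquad G^*=\operatorname{Hom}_Z(G,Z).$$
The module $G^*$ is a direct sum of left cell modules, so $G^*\cong\bigoplus_\lambda E(\lambda)^{n_\lambda}$ by Proposition 1. By (3),
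$$\operatorname{End}_B(I)\cong\prod_\lambda\operatorname{Mat}_{n_\lambda}(Z).\qquad∎$$

## 5. Proof of Theorem B

Take the $E(\lambda)$ from Proposition 1. Let $H^j$ be the ideal spanned by the $C_w$ with $\operatorname{ht}w\ge j$. Distinct cells of equal height are incomparable, so
$$H^j/H^{j+1}=\bigoplus_{\operatorname{ht}\mathbf c=j}M_{\mathbf c}.$$
Choose $j$ maximal with $H^jD\ne0$. The algebra $H/H^{j+1}$ acts on $D$. By (2), it also acts on every $E(\mu)$ with $\operatorname{ht}\mu\le j$. By Proposition 1, it has a left ideal $U\cong E(\lambda)$ with $\operatorname{ht}\lambda=j$ and $UD\ne0$. We consider the homomorphism $x\mapsto xy$ on $U$ for three kinds of element $y$.

1. Take $y\in D$ with $Uy\ne0$. We obtain a surjection $U_F\to D$.
2. Take $y\in E(\mu)$, where $\mu\ne\lambda$ and $\operatorname{ht}\mu\le j$. The homomorphism is zero by (3). So $U$ kills $E(\mu)_F$, and $D$ does not occur in $E(\mu)_F$.
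3. Take $y\in U$. By (3), $xy=\varphi(y)x$ for a linear form $\varphi:U\to Z$. This identity persists in $U_F$, so any $y\in U_F$ with $\varphi(y)\ne0$ generates $U_F$. The kernel of $U_F\to D$ is a proper submodule, so $\varphi$ vanishes on it and $U$ kills it. Thus $D$ does not occur in that kernel, and $[U_F:D]=1$.

Finally, suppose two distinct labels both have the stated property. Then $D$ occurs in both modules, contradicting the property for the label of larger or equal height. ∎

Over $\mathbb Z[t,t^{-1}]$, steps 1 and 2 with $U=M_{\mathbf c}$, using (2) in place of (3), prove the block-triangular version [DPS18, Theorem 6.2].

## 6. Proof of Theorem C

This section is independent of §§2–5. We use the following standard facts about a finite algebra $E$ over a Noetherian ring $k$.

- $E$ is separable if and only if $E(\mathfrak m)$ is separable for every maximal ideal $\mathfrak m$. In that case all its fibres are semisimple, and $k$-projective $E$-modules are $E$-projective [AG].
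- If $E$ is Azumaya, the map $E\otimes_k E\to\operatorname{End}_k(E)$ sending $a\otimes b$ to $z\mapsto azb$ is bijective [AG].
- If $E$ is central simple over a field, its *Goldman element* $g=\sum a_i\otimes b_i\in E\otimes E$ is defined by $\sum a_izb_i=\operatorname{Trd}(z)$, the reduced trace. It satisfies $g^2=1$ and $g(a\otimes b)=(b\otimes a)g$ [KMRT, (3.5)–(3.6)]. For a matrix algebra, $g=\sum e_{ij}\otimes e_{ji}$.

**Lemma 2.** *If $\bar J(\mathfrak p)$ is $A(\mathfrak p)$-projective, then $J(\mathfrak p)\to\bar J(\mathfrak p)$ is bijective, $(A/J)_{\mathfrak p}$ is $k_{\mathfrak p}$-free, and $J_{\mathfrak p}$ is $A_{\mathfrak p}$-projective.*

*Proof.* We may assume that $k$ is local with maximal ideal $\mathfrak p$. The kernel of $J(\mathfrak p)\to\bar J(\mathfrak p)$ is
$$Q=(J\cap\mathfrak pA)/\mathfrak pJ=\operatorname{Tor}_1^k(A/J,k/\mathfrak p).$$
It is a direct summand of $J(\mathfrak p)$, so $J^2=J$ gives $JQ=Q$. But $J\cdot\mathfrak pA\subseteq\mathfrak pJ$, so $JQ=0$. Thus $Q=0$, and $A/J$ and $J$ are $k$-free.

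Let $P_\bullet\to J$ be a resolution by finite free $A$-modules, and put $Y=\ker(P_0\to J)$. Then $\operatorname{Hom}_A(P_\bullet,Y)$ is a complex of finite free $k$-modules. Modulo $\mathfrak p$ it computes $\operatorname{Ext}_{A(\mathfrak p)}(J(\mathfrak p),Y(\mathfrak p))$, which vanishes in degree $1$. Since $k$ is local, the complex itself is exact in degree $1$. So $P_0\to J$ splits. ∎

### Parts (a) and (b), and necessity in (c) and (d)

Put $E=\operatorname{End}_A(J)^{\rm op}$, acting on $J$ from the right. Passing to the opposite algebra does not affect any of the types.

The first assertion of (a) is in Lemma 2. Under either side of the equivalences in (a) and (b), $A/J$ is $k$-projective and $J$ is $A$-projective, by definition or by Lemma 2. Consequently, for every $\mathfrak p$, the ideal $\bar J(\mathfrak p)=J(\mathfrak p)$ is idempotent and projective, with opposite endomorphism algebra $E(\mathfrak p)$. Now (a) is the definition, and (b) is the fibre criterion for separability. Necessity in (c) and (d) follows because semisplit and split algebras are stable under base change.

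### Sufficiency in (c)

Here $K$ denotes the fraction field of $k$, and $\mathfrak p$ ranges over primes of height at most $1$. Since $k$ is normal,
$$P=\bigcap_{\mathfrak p}P_{\mathfrak p}\quad\text{for every finite projective $k$-module }P.\tag{4}$$
This applies to $J$, since $A$ and $A/J$ are projective. Each $E_{\mathfrak p}$ is separable, by (b) over $k_{\mathfrak p}$. By hypothesis, $E_K$ is a product of central simple $K$-algebras.

*Reduction to one factor.* Let $\varepsilon$ be a primitive central idempotent of $E_K$. The module $E_{\mathfrak p}\varepsilon$ is torsion-free, hence $k_{\mathfrak p}$-free, hence $E_{\mathfrak p}$-projective. So $E_{\mathfrak p}\to E_{\mathfrak p}\varepsilon$ has a section. Over $K$ the only section is the inclusion, so $\varepsilon\in E_{\mathfrak p}$. By (4), $J\varepsilon\subseteq J$, that is, $\varepsilon\in E$.

Thus $J=\bigoplus J\varepsilon$ and $E=\prod E\varepsilon$. Each $J\varepsilon$ is a two-sided ideal, because $\varepsilon$ commutes with right multiplications. Distinct summands annihilate each other, so each is idempotent. It suffices to show that each $J\varepsilon$ is $A$-projective and each $E\varepsilon$ is Azumaya. We may therefore assume that $E_K$ is central simple.

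*The trace identity.* By normality, $E$ has centre $k$ and $\operatorname{Trd}(E)\subseteq k$, and likewise over each $k_{\mathfrak p}$. So $E_{\mathfrak p}$ is Azumaya, and the Goldman element $g=\sum a_i\otimes b_i$ of $E_K$ satisfies
$$g\in E_{\mathfrak p}\otimes E_{\mathfrak p}\quad\text{for all }\mathfrak p.\tag{5}$$
By (4), $g$ preserves $J\otimes_kJ$. It acts bijectively, since $g^2=1$.

For $y\in J$, let $r_y\in E$ be right multiplication by $y$, and put $\tau(y)=\operatorname{Trd}(r_y)\in k$. Let $m:A\otimes_kJ\to J$ be multiplication. Since each $b_i$ is $A$-linear, for $x,y\in J$ we have
$$m\big((x\otimes y)g\big)=\sum_i(xa_i)(yb_i)=x\sum_i a_ir_yb_i=\tau(y)\,x.\tag{6}$$
Hence $J=J^2=\tau(J)J$. As $J$ is finite and faithful over $k$, Nakayama's lemma gives $\tau(J)=k$. Fix $y\in J$ with $\tau(y)=1$.

*Conclusion.* By (6), $x\mapsto(x\otimes y)g$ is an $A$-linear section of $m$. Since $A\otimes_kJ$ is $A$-projective, so is $J$.

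It follows that $E$ is $k$-projective, so $g\in E\otimes_k E$ by (4) and (5). The element $e=g(r_y\otimes1)$ satisfies $(z\otimes1)e=e(1\otimes z)$ for all $z\in E$. Its image under multiplication is $\sum a_ir_yb_i=1$. So $E$ is separable, and hence Azumaya.

### Sufficiency in (d)

By (c), $J$ is a heredity ideal and $E$ is a product of Azumaya algebras $B$. The hypothesis at $\mathfrak p=0$ gives $B_K\cong\operatorname{End}_K(V)$ for some vector space $V$. Choose a finite $B$-submodule spanning $V$, and let $P$ be its double dual over $k$. This is a $B$-module. It is $k$-projective because it is reflexive and $k$ is regular of dimension at most $2$.

The map $B\to\operatorname{End}_k(P)$ is bijective on every fibre, because the fibres of $B$ are simple and the dimensions agree. Both sides are $k$-projective, so it is an isomorphism. ∎

The version for chains of ideals, [DPS18, Corollary 2.8], follows by applying Theorem C to the successive quotients.
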